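\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\e{\varepsilon}
\def\oc{\overline{\chi}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\gr{\operatorname{gr}_3}

\title{A HYPERGEOMETRIC ${}_4F_3(-4)$ OVER FINITE FIELDS AND THE
RANK TWO ATTRACTOR OF $X_{4,3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent 2020 \textit{Mathematics Subject Classification}.
11T24, 11F80, 14J32, 33C20.

\noindent \textit{Key words and phrases}.
Hypergeometric functions over finite fields, Jacobi sums, Calabi--Yau
threefolds, rank two attractors, elliptic ruled surfaces, newforms.

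\begin{abstract}
In 2022, B\"onisch, Klemm, Scheidegger and Zagier predicted from numerical
evidence that the mirror family of the Calabi--Yau threefold $X_{4,3}$ has a
rank two attractor point at $z=-1/432$. We prove this in Theorem 2, by means of
an explicit elliptic ruled surface that splits both the Hodge structure and the
Galois representation. In Theorem 3 we show that the two summands come from
newforms of weights 4 and 2 and levels 180 and 36. An evaluation of a
hypergeometric function ${}_4F_3(-4)$ over finite fields follows.
\end{abstract}

\section{Introduction}

Fix a finite field $\F_q$ of characteristic $p\ge5$. Multiplicative characters
take the value 0 at 0. We write $\e$ and $\phi$ for the characters of orders 1
and 2, and, when $q\equiv1\pmod{12}$, we write $\chi_3$ and $\chi_4$ for
characters of orders 3 and 4. The Gauss sums $G(\chi)$ and the Jacobi sums
$J(\chi,\psi)=\sum_x\chi(x)\psi(1-x)$ satisfy $G(\e)=-1$ and
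\[
G(\chi)G(\oc)=\chi(-1)q\quad(\chi\ne\e),\qquad
J(\chi,\psi)=\frac{G(\chi)G(\psi)}{G(\chi\psi)}\quad(\chi\psi\ne\e).
\]
They also satisfy the Hasse--Davenport relations \cite[Chapter 11]{BEW}
\begin{equation}\label{HD}
\begin{split}
\chi(4)G(\chi)G(\chi\phi)&=G(\chi^2)G(\phi),\\
\chi(27)G(\chi)G(\chi\chi_3)G(\chi\oc_3)&=G(\chi^3)G(\chi_3)G(\oc_3).
\end{split}
\end{equation}
For $k=3,4$ put
\[
g_k(\chi)=\frac{G(\chi\chi_k)G(\chi\oc_k)G(\oc)^2}{G(\chi_k)G(\oc_k)}.
\]
The hypergeometric function studied here is, in Greene's notation \cite{Gr},
\begin{equation}\label{F}
{}_4F_3\left(\begin{array}{r|}\chi_4,\oc_4,\chi_3,\oc_3\\ \e,\e,\e\end{array}
\ t\right)=\frac1{q^3(q-1)}\sum_\chi g_3(\chi)g_4(\chi)\chi(t).
\end{equation}

Its geometric model is built from the cubic curves
\[
C_a:\ y^2=(1-3x)^2-4ax^3,\qquad C'_b:\ y^2=x\bigl(4x(1-x)-b\bigr).
\]
These two families are smooth away from $0,1,\infty$, where they have Kodaira
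types $I_3,I_1,IV^*$ and $I_2,I_1,III^*$, respectively. For $t\ne0,1$, let $X_t$
be the threefold over $T=\P^1\setminus\{0,1,t,\infty\}$ whose fiber at $a$ is
$C_a\times C'_{t/a}$. Let $\cA$ and $\cB$ be the local systems on $T$ with
stalks $H^1(C_a)$ and $H^1(C'_{t/a})$. The part of $H^3_c(X_t)$ on which both
elliptic involutions act by $-1$ is $H^1_c(T,\cA\otimes\cB)$. Define
\begin{equation}\label{V}
V_t=\gr H^1_c(T,\cA\otimes\cB)=H^1\bigl(\P^1,j_*(\cA\otimes\cB)\bigr),
\end{equation}
where $\gr$ is the graded piece of weight 3 and $j:T\to\P^1$ is the inclusion.
Cohomology means either Betti cohomology with rational coefficients or geometric
$\ell$-adic cohomology. Thus, for $t\in\Q$, the space $V_t$ is both a polarized
Hodge structure and a representation of $\mathrm{Gal}(\overline\Q/\Q)$.

The stalks of $j_*(\cA\otimes\cB)$ at $0,1,t,\infty$ have dimensions $0,2,2,0$.
Hence $\dim V_t=4$. If $p\ge5$, $p\ne\ell$, and $t$ and $t-1$ are $p$-adic
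units, then $V_t$ is unramified at $p$. By the Lefschetz formula, the geometric
Frobenius of $\F_q$ then has trace
\begin{equation}\label{H}
H_q(t)=-\sum_{a\in\F_q^*}A(a)B(t/a)
\end{equation}
on $V_t$, where
\[
A(a)=-\sum_x\phi\bigl((1-3x)^2-4ax^3\bigr),\qquad
B(b)=-\sum_x\phi\bigl(x(4x(1-x)-b)\bigr).
\]

The two elliptic families have periods ${}_2F_1(\frac13,\frac23;1;a)$ and
${}_2F_1(\frac14,\frac34;1;b)$. The spaces $V_t$ form their multiplicative
convolution. This is the irreducible hypergeometric local system
\cite[Chapters 5 and 8]{Katz} with holomorphic period
\[
\sum_{k\ge0}\frac{(4k)!\,(3k)!}{(2k)!\,k!^5}\,z^k,\qquad z=\frac t{1728}.
\]
It is the third cohomology of the mirror family of the Calabi--Yau complete
intersection $X_{4,3}\subset\P(1,1,1,1,1,2)$, and its Hodge numbers are
$1,1,1,1$; see \cite[Section 2]{BKSZ}. By irreducibility, the Galois action for
any model of that family over $\Q$ agrees with the action on $V_t$ up to a
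quadratic twist independent of $t$. We use the normalization \eqref{H}.

A smooth fiber of such a family is a \emph{rank two attractor} if its rational
Hodge structure is the sum of a piece of type $(3,0)+(0,3)$ and a piece of type
$(2,1)+(1,2)$. We will show that $t=-4$, that is, $z=-1/432$, has this property.
Let $E$ be the elliptic curve of conductor 36 given by
\[
E:\ \eta^2=n^3+1.
\]

\begin{lem}
In the field $\Q(n,r)$, put
\[
P=1+nr^2,\qquad \alpha=\frac{(n-r)P}{r(1+n^2r)},\qquad \gamma=P^2-r(n-r)^2.
\]
Then
\begin{equation}\label{id}
(1+r^3)^2-4r^3\alpha^2=\frac{\gamma^2}{(1+n^2r)^2},\qquad
P^2+nr^2\alpha^2=\frac{(1+n^3)P^3}{(1+n^2r)^2}.
\end{equation}
Consequently there is a rational map $E\times\P^1\dashrightarrow X_{-4}$ over
$\Q$ for which $a=\alpha^2$ and the two $x$-coordinates are $r/(1+r)^2$ and
$1/P$.
\end{lem}

We found this substitution by working backwards from a specialization of
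Gosper's ${}_7F_6$ sum, which was proved by Gasper and Rahman \cite{GR}. That
sum is not needed in the proofs. The idea of splitting the cohomology of a
Calabi--Yau threefold with elliptic ruled surfaces is due to Hulek and Verrill
\cite{HV}. Our main task is to show that the surface of Lemma 1 contributes to
$V_{-4}$.

\begin{thm}
There is a decomposition
\begin{equation}\label{split}
V_{-4}\cong M\oplus H^1(E)(-1)
\end{equation}
of rational Hodge structures, in which $M$ has type $(3,0)+(0,3)$. After
tensoring with $\Q_\ell$, for any prime $\ell$, it is a decomposition of
representations of $\mathrm{Gal}(\overline\Q/\Q)$. In particular, $z=-1/432$ is
a rank two attractor point of the mirror family of $X_{4,3}$.
\end{thm}

Candelas, de la Ossa, Elmi and van Straten \cite{COES} located rank two
attractors numerically, by looking for persistent factorizations of zeta
functions. For their rational example, in the Hulek--Verrill family, modularity
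was proved by Dummigan \cite{Dum} and the Hodge splitting by Xiao and Wu
\cite{XW}. B\"onisch, Klemm, Scheidegger and Zagier \cite[Section 3.3]{BKSZ}
applied the same numerical method to the fourteen hypergeometric families and
found two rational points:
\[
X_{3,3}\ \text{ at }\ z=-1/(2^33^6),\qquad
X_{4,3}\ \text{ at }\ z=-1/(2^43^3).
\]
The family $X_{3,3}$ is the subject of recent work of Chen and Scheidegger
\cite{CS}. Theorem 2 settles the second point, for which we know of no earlier
proof. The next theorem establishes the predicted modularity.

\begin{thm}
The Galois representations $M\otimes\Q_\ell$ are those attached to the newform
$f$ of weight $4$ on $\Gamma_0(180)$ whose Fourier coefficients satisfy $c_7=2$
and $c_{11}=30$. Hence
\[
L(V_{-4},s)=L(f,s)\,L(E,s-1).
\]
\end{thm}

\noindent
{\em Note}: In \cite[Section 3.3]{BKSZ} (arXiv version), the level of the
weight 2 form is printed as 32. By Theorem 2 it is 36.

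\begin{cor}
Let $q=p^k\equiv1\pmod{12}$ with $p\ge7$, and let $\pi_p,\overline\pi_p$ be the
roots of $X^2-c_pX+p^3$. Then
\[
q^3\,{}_4F_3\left(\begin{array}{r|}\chi_4,\oc_4,\chi_3,\oc_3\\
\e,\e,\e\end{array}\ {-4}\right)
=2q\operatorname{Re}J(\chi_3,\phi)-\pi_p^k-\overline\pi_p^{\,k}.
\]
\end{cor}

\noindent
{\em Remark}: It is also observed numerically in \cite{BKSZ} that the periods of
$M$ are periods and quasiperiods of $f$. We do not prove that statement.

\section{Proof of Lemma 1}

Expanding both sides gives
\begin{equation}\label{basic}
(1+r^3)(1+n^2r)=(1+nr^2)^2+r(n-r)^2.
\end{equation}
After multiplication by $(1+n^2r)^2$, the left side of the first identity in
\eqref{id} therefore becomes
\[
\bigl(P^2+r(n-r)^2\bigr)^2-4r(n-r)^2P^2=\gamma^2.
\]
Interchanging $n$ and $r$ in \eqref{basic} gives
$(1+n^3)P=(1+n^2r)^2+n(n-r)^2$. Multiplying this by $P^2/(1+n^2r)^2$ gives the
second identity.

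For $x=r/(1+r)^2$ we have
\begin{equation}\label{sub1}
(1-3x)^2-4ax^3=\frac{(1+r^3)^2-4r^3a}{(1+r)^6},
\end{equation}
and for $v=1/P$ and $b=-4/a$ we have
\begin{equation}\label{sub2}
v\bigl(4v(1-v)-b\bigr)=\frac{4(P^2+nr^2a)}{aP^3}.
\end{equation}
When $a=\alpha^2$, both right sides are squares in $\Q(n,\eta,r)$, by
\eqref{id}. This gives the rational map. \qed

\section{Proof of Theorem 2}

Write $V=V_{-4}$. Let $S=\{(n,r):nrP\ne0\}$, and let $Y\to S$ be the family of
projective cubics with affine equation
\begin{equation}\label{Y}
y^2=P\,a\,(P^2+nr^2a)\bigl((1+r^3)^2-4r^3a\bigr)
\end{equation}
in the variables $a,y$. The coefficient of $a^3$ is a unit on $S$. Hence every
fiber is an irreducible Weierstrass cubic, and the points at infinity form a
zero section $O$.

The threefold $Y$ has the involution $\iota:y\mapsto-y$. It also has the action
$(n,r)\mapsto(\zeta n,\zeta r)$ of the group $\mu_3$, which commutes with
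$\iota$. A superscript $-$ will denote the $(-1)$-eigenspace of an involution,
and a superscript $\flat$ the part of that eigenspace on which $\mu_3$ acts
without invariants.

We compute $H^3_c(Y)$ using the projection to $a$, and then using the projection
to $n$. The arguments about weights \cite{Del} are made $\ell$-adically. However,
the maps \eqref{first}, \eqref{theta} and \eqref{shrink} below are induced by
open immersions, finite morphisms and automorphisms. They therefore exist in
Betti cohomology as well, where they are morphisms of mixed Hodge structures,
and they have the same ranks in both theories.

\medskip\noindent
{\em Step 1: the projection to $a$.} We show that
\begin{equation}\label{first}
\gr H^3_c(Y)^\flat\cong V\oplus\delta V,\qquad \delta=\zeta^*-(\zeta^{-1})^*,
\end{equation}
where $\zeta$ generates $\mu_3$ and the first summand is Galois stable.

The loci $O$ and $a=0$ are fixed pointwise by $\iota$, so we may remove them.
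Take $r\ne0$ and $v=1/P\ne0,1$ as coordinates on $S$. Then $\mu_3$ acts on $r$
alone. By \eqref{sub2}, in terms of $y'=2y/(aP^2)$ the equation \eqref{Y} reads
\[
y'^2=F_1F_2,\qquad F_1=(1+r^3)^2-4r^3a,\qquad F_2=v\bigl(4v(1-v)+4/a\bigr).
\]
Consider the curves
\[
\Gamma_a^\circ:\ w_1^2=F_1\quad(r\ne0),\qquad
\Delta_a^\circ:\ w_2^2=F_2\quad(v\ne0,1).
\]
The fiber $Y_a$ is the quotient of $\Gamma_a^\circ\times\Delta_a^\circ$ by the
simultaneous change of sign of $w_1$ and $w_2$. Hence
\begin{equation}\label{kun}
H^*_c(Y_a)^\flat=H^*_c(\Gamma_a^\circ)^\flat\otimes H^*_c(\Delta_a^\circ)^-.
\end{equation}
For every $a\ne0$, both factors are concentrated in degree 1. Indeed, the curves
are affine, $\Delta_a^\circ$ is irreducible, and $\mu_3$ preserves each component
of $\Gamma_a^\circ$. (The last curve is reducible only for $a=1$, when its
components are $w_1=\pm(1-r^3)$.) Thus $H^3_c(Y_a)^\flat=0$. Since $H^2_c(Y_a)$
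has weights at most 2, removing the fibers $a=1$ and $a=-4$ does not change
$\gr H^3_c(Y)^\flat$.

Now let $a\in T$. The smooth completion $\Gamma_a$ of $\Gamma_a^\circ$ has genus
2. The group $\mu_3$ fixes the four added points, and $\Gamma_a/\mu_3$ is a
conic. So the first factor in \eqref{kun} is $H^1(\Gamma_a)$. Call the resulting
local system $\cH$.

By \eqref{sub1}, the curve $C_a$ is the quotient of $\Gamma_a$ by the involution
$\sigma(r,w_1)=(1/r,w_1/r^3)$. Hence $\cH^\sigma=\cA$. On $\cH$ we have
$\delta^2=-3$ and $\sigma\delta=-\delta\sigma$, so
\[
\cH=\cA\oplus\delta\cA.
\]

The second factor in \eqref{kun} gives a local system that maps onto $\cB$. The
kernel $\mathcal N$ comes from the two points with $v=1$, and it has rank 1 and
weight 0. The Leray spectral sequence gives an exact sequence
\[
H^1_c(T,\cH\otimes\mathcal N)\to H^3_c(Y_T)^\flat\to
H^1_c(T,\cH\otimes\cB)\to H^2_c(T,\cH\otimes\mathcal N).
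\]
The first term has weights at most 2. The last term vanishes, because $\cA$ is
geometrically irreducible of rank 2. Taking $\gr$ and using \eqref{V}, we obtain
\eqref{first}.

\medskip\noindent
{\em Step 2: restriction to the ruled surface.} By \eqref{id}, the formulas
\begin{equation}\label{sec}
a=\alpha^2,\qquad y=\frac{\eta\,\alpha\,\gamma\,P^2}{(1+n^2r)^2}
\end{equation}
define a rational map $s:E\times\P^1\dashrightarrow Y$ over $S$. It commutes with
$\mu_3$, since $P,\alpha,\gamma$ are invariant. It commutes with $\iota$ if we
let $\iota$ act on $E$ by $\eta\mapsto-\eta$.

Choose a dense open subset $D$ of the affine $n$-line, defined over $\Q$, stable
under $\mu_3$, and avoiding the zeros of $n(n^3+1)$. Let $\rho:Y_D\to D$ be the
part of $Y$ above $D$. Let $Z\subset E\times\P^1$ be the open set on which
$n\in D$ and $(n,r)\in S$. After shrinking $D$, we may assume that the sheaves
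$R^i\rho_!\Q_\ell$ are lisse and that $s$ is a morphism on $Z$. This morphism
$Z\to Y_D$ is finite, because $Z$ is finite over the part of $S$ above $D$.
Restriction followed by extension by zero gives
\begin{equation}\label{theta}
\theta:\ H^3_c(Y_D)^-\to H^3_c(Z)^-\to H^3(E\times\P^1)=H^1(E)(-1).
\end{equation}
We will prove that $\theta$ is surjective.

\medskip\noindent
{\em Step 3: the fibers over the $n$-line.} Fix $n\ne0$, and consider the family
of cubics $Y_n\to S_n$, where $S_n$ is the $r$-line with $0,\infty$ and the zeros
of $P$ removed. The ratio of the two nonzero roots of the cubic \eqref{Y} is
\[
\lambda=-\frac{4rP^2}{n(1+r^3)^2}.
\]
This is a Legendre parameter for the family, and it is a nonconstant function of
$r$. Let $U\subset S_n$ be the set over which the fibers are smooth, and let
$\cG$ be the local system on $U$ formed by their first cohomology groups. Then
$\cG$ is geometrically irreducible.

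The singular fibers are irreducible curves, so $\iota$ acts trivially on their
$H^2$. It follows that for $i=2,3$ the group $H^i_c(Y_n)^-$ is a quotient of
$H^{i-1}_c(U,\cG)$. In particular $H^3_c(Y_n)^-=0$. Since $H^2_c(Y_n)$ has
weights at most 2, removing finitely many fibers gives an isomorphism
\begin{equation}\label{shrink}
\gr H^3_c(Y_D)^\flat\cong\gr H^3_c(Y)^\flat.
\end{equation}

After a further shrinking of $D$, we claim that every $n\in D$ has the following
properties.
\begin{itemize}
\item[(i)] The only weights of $H^2_c(Y_n)^-$ are 0 and 2.
\item[(ii)] For either choice of $\eta$, the restriction map
$H^2_c(Y_n)^-\to H^2_c(S_n)$ along the section \eqref{sec} is nonzero.
\end{itemize}

Since $n^3\ne-1$, the polynomials $P$ and $1+r^3$ are coprime. Hence $\lambda$
vanishes at $r=0$, at $r=\infty$ and at the zeros of $P$. So
$\lambda\in\{0,1,\infty\}$ at every point of $\P^1\setminus U$. The reduction at
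each such point is therefore potentially multiplicative, and the local
invariants of $\cG$ there have weight 0. The quotient of $H^1_c(U,\cG)$ by the
image of these invariants is $H^1(\P^1,j_*\cG)$, which is pure of weight 2. This
proves (i).

At $r=-1/n^2$, the function $\alpha$ has a pole, and $\lambda=4n^3/(n^3-1)^2$.
Remove from $D$ the finitely many $n$ for which this value is 1 or $\infty$. The
nonzero section $s$ then meets $O$ in a smooth fiber. As the characteristic is
zero, $s$ has infinite order.

Let $\mathcal Y\to\P^1$ be the minimal smooth projective elliptic surface that
extends $Y_n|_U$. We use Shioda's height pairing \cite[Section 8]{Sh}. There is a
unique divisor class with rational coefficients
\[
\xi=s-O+(\text{a combination of fiber components})
\]
that is orthogonal to $O$ and to all fiber components. It depends additively on
$s$, and $\xi^2<0$ when $s$ has infinite order. Thus $\iota^*\xi=-\xi$ and
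$\xi\cdot s=\xi^2\ne0$.

The class $\xi$ restricts to zero in the $H^2$ of every fiber. It therefore
lifts to $H^2_c(Y_n|_U)$, and we may take the lift in the $(-1)$-eigenspace of
$\iota$. Extend this lift by zero to $Y_n$. Its restriction along $s$ has degree
$\xi\cdot s\ne0$ in $H^2_c(S_n)\cong H^2(\P^1)$. This proves (ii).

\medskip\noindent
{\em Step 4: the splitting.} Put $\cF=(R^2\rho_!\Q_\ell)^-$, and let $\cL$ be the
rank one sheaf on $D$ defined by the double cover $\eta^2=n^3+1$. Restriction to
$Z$ gives a map $\cF\to\cL(-1)$, which is surjective by (ii). Let $\cK$ be its
kernel. The group $H^2_c(D,\cK)$ is a quotient of the twisted stalk $\cK_n(-1)$
at any $n\in D(\Q)$. By (i), it has only even weights. Hence
\[
H^1_c(D,\cF)\to H^1_c(D,\cL)(-1)
\]
is surjective in weight 3.

A lisse sheaf on the affine curve $D$ has $H^0_c=0$. So the Leray spectral
sequence gives a surjection $H^3_c(Y_D)^-\to H^1_c(D,\cF)$. The map
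$H^1_c(D,\cL)\to H^1(E)$ is also surjective. By functoriality of the spectral
sequence, $\theta$ is the composite
\[
H^3_c(Y_D)^-\to H^1_c(D,\cF)\to H^1_c(D,\cL)(-1)\to H^1(E)(-1).
\]
Its target is pure of weight 3, so $\theta$ is surjective.

The map $\theta$ commutes with $\mu_3$, which has no invariants on $H^1(E)$. By
\eqref{first} and \eqref{shrink}, it therefore induces a surjection
$V\oplus\delta V\to H^1(E)(-1)$ that commutes with $\delta$. Such a map cannot
vanish on $V$. As $H^1(E)$ is an irreducible rational Hodge structure, we obtain
a surjection
\[
V\to H^1(E)(-1)
\]
of Hodge structures, which is Galois equivariant after tensoring with $\Q_\ell$.

Let $M$ be its kernel. Since $V$ has Hodge numbers $1,1,1,1$, the type of $M$ is
$(3,0)+(0,3)$. The cup product $V\times V\to\Q(-3)$ is nondegenerate and pairs
type $(3,0)$ only with type $(0,3)$, so it is nondegenerate on $M$. Thus
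$V=M\oplus M^\perp$ and $M^\perp\cong H^1(E)(-1)$. The cup product is Galois
equivariant, so both summands are Galois stable. \qed

\section{Proof of Theorem 3}

Write $M_\ell=M\otimes\Q_\ell$ and $e_q=q+1-\#E(\F_q)$. By Theorem 2, the
representation $M_\ell$ has determinant $\Q_\ell(-3)$ and is unramified outside
$30\ell$. For $p\nmid30\ell$, its Frobenius trace is the integer
\begin{equation}\label{m}
m_p=H_p(-4)-p\,e_p,
\end{equation}
and $|m_p|\le2p^{3/2}$.

We first prove modularity by Serre's argument \cite[Section 4.8]{Se}, which was
applied to rigid Calabi--Yau threefolds in \cite{GY}. For each $p$, some open
subgroup of the inertia group acts unipotently on $H^3_c(X_{-4},\Q_\ell)$ for all
$\ell\ne p$ \cite[Proposition 6.3.2]{Ber}. Hence the prime-to-$\ell$ conductors
of the $M_\ell$ all divide a fixed integer $N_0$, which we take divisible by 30.

For large $\ell$, the dual of $M_\ell$ is crystalline at $\ell$ with Hodge--Tate
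weights 0 and 3. By Fontaine--Laffaille theory, there are then two possibilities
for its reduction modulo $\ell$. Either it is absolutely irreducible of Serre
weight 4, or $m_p\equiv1+p^3\pmod\ell$ for every prime $p\ne\ell$ with
$p\equiv1\pmod{N_0}$. Since $|m_p|<1+p^3$, the second case occurs for only
finitely many $\ell$.

In the first case the reduction is odd. By Serre's modularity conjecture, proved
by Khare and Wintenberger \cite{KW}, it comes from a newform of weight 4, trivial
character and level dividing $N_0$. There are finitely many such newforms, so one
of them, say $f$, occurs for infinitely many $\ell$. Its coefficients satisfy
$c_p=m_p$ for $p\nmid N_0$. Hence every $M_\ell$ is the representation attached
to $f$. By Carayol's theorem \cite{Car}, the Weil--Deligne representation of
$M_\ell$ at $p\ne\ell$ is independent of $\ell$, and its conductor is the
$p$-part of the level $N$ of $f$.

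We next bound $N$ by means of congruences. Summing first over $a$ or $b$ in the
definitions of $A$ and $B$ gives
\begin{equation}\label{sums}
\sum_{a\ne0}A(a)=\sum_{b\ne0}B(b)=-1.
\end{equation}
Let $q=p\ge7$. For $a\ne0,1$, the point $(0,1)$ of $C_a$ has order 3, so
$A(a)\equiv p+1\pmod3$. Also $A(1)=\phi(-3)\equiv p\pmod3$. By \eqref{H} and
\eqref{sums},
\[
H_p(-4)\equiv p+1+B(-4)\pmod 3.
\]
For $b\ne0,1$, the point $(0,0)$ of $C'_b$ has order 2, so $B(b)$ is even, while
$B(1)=\phi(-2)$ is odd. Hence $H_p(-4)\equiv A(-4)\pmod2$. The number $A(-4)$ is
even, because $(-1,0)$ lies on $C_{-4}$. Finally, $E$ has a rational point of
order 6, so $e_p\equiv p+1\pmod6$. Now \eqref{m} gives
\begin{equation}\label{cong}
m_p\equiv0\pmod2,\qquad m_p\equiv B(-4)\pmod3.
\end{equation}

Apply the theorems of Chebotarev and Brauer--Nesbitt to \eqref{cong}. The first
congruence shows that the reduction of $M_2$ has trivial semisimplification, so
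the Galois group acts on $M_2$ through a pro-2 group. In particular, $M_2$ is
tamely ramified at 3.

The second congruence shows that the reduction of $M_3$ has the same
semisimplification as $H^1(C'_{-4},\F_3)$. The curve $C'_{-4}$ is isomorphic to
$y^2=x^3+x^2-x$, which has conductor 20. It is thus tamely ramified at 2 and
semistable at 5. So the wild inertia group at 2 and the inertia group at 5 both
act on $M_3$ through pro-3 groups. The former is a pro-2 group, and therefore
acts trivially. At 5, the eigenvalues of inertia have 2-power order on $M_2$ and
3-power order on $M_3$. They are independent of $\ell$, so they equal 1. The
conductor exponents at $2,3,5$ are therefore at most $2,2,1$, and $N$ divides
180.

It remains to compute two coefficients. For $p=7$, the terms of \eqref{H} are
\[
\begin{array}{c|rrrrrr}
a&1&2&3&4&5&6\\ \hline
A(a)&1&-1&2&-4&2&-1\\
B(-4/a)&2&-2&-1&-4&4&0
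\end{array}
\]
and for $p=11$ they are
\[
\begin{array}{c|rrrrrrrrrr}
a&1&2&3&4&5&6&7&8&9&10\\ \hline
A(a)&-1&3&3&0&6&0&-6&0&-3&-3\\
B(-4/a)&0&4&-6&2&-4&4&1&0&2&-4
\end{array}
\]
Thus $H_7(-4)=-26$ and $H_{11}(-4)=30$. Since $e_7=-4$ and $e_{11}=0$, we get
$c_7=2$ and $c_{11}=30$. In the tables \cite{LMFDB} of newforms of weight 4,
trivial character and level dividing 180, exactly one form has these
coefficients, and its level is 180. The formula for $L(V_{-4},s)$ now follows
from \eqref{split}. \qed

\section{Proof of Corollary 4}

We claim that for every character $\chi$,
\begin{equation}\label{mellin}
\sum_a\oc(a)A(a)=-g_3(\chi),\qquad \sum_b\oc(b)B(b)=-g_4(\chi).
\end{equation}
Formulas of this kind are well known (see \cite{BCM}); we check them in our
normalization.

For $\chi=\e$ they are \eqref{sums}. For $\chi=\phi$, use the fact that
$\sum_a\phi(a(u-aw))$ equals $-\phi(-w)$ if $u\ne0$, and $(q-1)\phi(-w)$ if
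$u=0$. The two sums in \eqref{mellin} are then $-q\phi(-3)$ and $-q\phi(-1)$.
Both equal $-q$, and $g_3(\phi)=g_4(\phi)=q$.

For $\chi\ne\e,\phi$ and all $u,w\in\F_q$, we have
\[
\sum_a\oc(a)\phi(u-aw)=\phi\oc(u)\,\chi(w)\,J(\oc,\phi).
\]
Hence
\begin{align*}
\sum_a\oc(a)A(a)&=-\chi(4/27)\,J(\oc,\phi)\,J(\chi^3,\oc^2),\\
\sum_b\oc(b)B(b)&=-\oc(4)\,J(\oc,\phi)\,J(\oc,\phi\oc)
=-\oc(4)\,\frac{G(\oc)^2G(\phi\chi^2)}{G(\phi)}.
\end{align*}
In the last step we used $J(\oc,\phi\oc)=\chi(-1)J(\oc,\phi\chi^2)$. In the first
line, write the Jacobi sums in terms of Gauss sums, and apply \eqref{HD} to
$G(\chi^3)$ and $G(\oc^2)$. In the second line, apply the first relation in
\eqref{HD} to the characters $\chi\chi_4$ and $\chi_4$. This proves
\eqref{mellin}.

By \eqref{H} and \eqref{mellin},
\[
H_q(t)=-\frac1{q-1}\sum_\chi g_3(\chi)g_4(\chi)\chi(t),
\]
which is $-q^3$ times the function \eqref{F}. On the other hand, Theorems 2 and 3
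give
\[
H_q(-4)=\pi_p^k+\overline\pi_p^{\,k}+q\,e_q.
\]
Since $e_q=-\sum_n\phi(n^3+1)=-2\operatorname{Re}J(\chi_3,\phi)$, the corollary
follows. \qed

\begin{thebibliography}{99}

\bibitem{BEW} B. C. Berndt, R. J. Evans and K. S. Williams,
\emph{Gauss and Jacobi Sums}, Wiley, New York, 1998.

\bibitem{Ber} P. Berthelot, Alt\'erations de vari\'et\'es alg\'ebriques
(d'apr\`es A. J. de Jong), Ast\'erisque 241 (1997), 273--311.

\bibitem{BCM} F. Beukers, H. Cohen and A. Mellit, Finite hypergeometric
functions, Pure Appl. Math. Q. 11 (2015), 559--589.

\bibitem{BKSZ} K. B\"onisch, A. Klemm, E. Scheidegger and D. Zagier, D-brane
masses at special fibres of hypergeometric families of Calabi--Yau threefolds,
modular forms, and periods, arXiv:2203.09426.

\bibitem{COES} P. Candelas, X. de la Ossa, M. Elmi and D. van Straten, A one
parameter family of Calabi--Yau manifolds with attractor points of rank two,
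arXiv:1912.06146.

\bibitem{Car} H. Carayol, Sur les repr\'esentations $\ell$-adiques associ\'ees
aux formes modulaires de Hilbert, Ann. Sci. \'Ecole Norm. Sup. 19 (1986),
409--468.

\bibitem{CS} Y. Chen and E. Scheidegger, Rank-two attractors and modularity for
a mirror bicubic, arXiv:2611.30234.

\bibitem{Del} P. Deligne, La conjecture de Weil II, Publ. Math. IH\'ES 52 (1980),
137--252.

\bibitem{Dum} N. Dummigan, Modularity of a certain ``rank-2 attractor''
Calabi--Yau threefold, arXiv:2602.20188.

\bibitem{GR} G. Gasper and M. Rahman, An indefinite bibasic summation formula and
some quadratic, cubic and quartic summation and transformation formulas, Canad.
J. Math. 42 (1990), 1--27.

\bibitem{GY} F. Q. Gouv\^ea and N. Yui, Rigid Calabi--Yau threefolds over $\Q$
are modular, Expo. Math. 29 (2011), 142--149.

\bibitem{Gr} J. Greene, Hypergeometric functions over finite fields, Trans.
Amer. Math. Soc. 301 (1987), 77--101.

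\bibitem{HV} K. Hulek and H. Verrill, On the modularity of Calabi--Yau threefolds
containing elliptic ruled surfaces, in \emph{Mirror Symmetry V}, Amer. Math.
Soc., 2006, 19--34.

\bibitem{Katz} N. M. Katz, \emph{Exponential Sums and Differential Equations},
Ann. of Math. Studies 124, Princeton Univ. Press, 1990.

\bibitem{KW} C. Khare and J.-P. Wintenberger, Serre's modularity conjecture I,
II, Invent. Math. 178 (2009), 485--504 and 505--586.

\bibitem{LMFDB} The LMFDB Collaboration, \emph{The $L$-functions and modular
forms database}, \texttt{https://www.lmfdb.org}.

\bibitem{Se} J.-P. Serre, Sur les repr\'esentations modulaires de degr\'e 2 de
$\mathrm{Gal}(\overline\Q/\Q)$, Duke Math. J. 54 (1987), 179--230.

\bibitem{Sh} T. Shioda, On the Mordell--Weil lattices, Comment. Math. Univ. St.
Pauli 39 (1990), 211--240.

\bibitem{XW} Y. Xiao and Z. Wu, Rational Hodge splitting and Galois uniqueness
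for a Hulek--Verrill threefold, arXiv:2612.04977.

\end{thebibliography}

\end{document}
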